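\documentclass{PoS}
\usepackage{amsmath,multirow}

\title{A Halo-Independent Test of Dark Matter Signals at Neutrino Telescopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\ShortTitle{A Halo-Independent Test of Dark Matter Signals}

\abstract{Angular tests of a dark matter origin of IceCube neutrinos rely on a chosen halo profile. We remove this dependence. The dipole of a decay signal is fixed by the gravitational pull of dark matter on the Sun, while its isotropic part is limited by the rotation curve and by the age of the Universe. We derive the resulting sharp lower bound on the anisotropy. Between 60 and 160~TeV the dipole amplitude exceeds 30\% for every spherical non-increasing halo obeying two conservative dynamical conditions, and for every spectrum ending below 160~TeV. The bound yields a test that needs no model of the atmospheric background and no tabulated effective area. In the weak-signal limit, no angular test valid for all these halos can reduce the required statistics by more than 4\%. As an illustration, we apply the test to the 6-year High-Energy Starting Events. A decaying dark matter origin of the low-energy excess has $p\leq0.04$ for all the halos at once, although this value benefits from a downward fluctuation of the data.}

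\begin{document}

\section{Introduction}

The diffuse TeV--PeV neutrino flux is not well described by a single power law. An early indication was an excess of IceCube High-Energy Starting Events (HESE) and of ANTARES events at 40--200~TeV over the hard spectrum of through-going muons~\cite{Chianese19}. IceCube has since reported evidence for a spectral break or curvature~\cite{break}, and has established emission from the galactic plane at $5.7\sigma$~\cite{plane}. The sources of most of the flux remain unknown. Heavy Dark Matter (DM) is one candidate. Since the astrophysical spectrum is uncertain, its most reliable signature is a broad excess of events towards the galactic centre~\cite{Dubovsky,Bai,Esmaili}.

Refs.~\cite{Chianese16,Chianese19} searched for this signature with Kolmogorov-Smirnov and Anderson-Darling tests, for a Navarro-Frenk-White (NFW) and an isothermal halo. With the 6-year HESE events between 60 and 160~TeV, only annihilation with a clumpiness factor $\Delta_0^2=10^4$ was excluded. Decay, and annihilation with $\Delta_0^2=10^6$, had $p$-values between 0.05 and 0.91, and $\mathcal{O}(300)$ events were estimated to be necessary. Ref.~\cite{Dekker} obtained limits from the angular power spectrum for the same two families of profiles. Stronger limits on specific models use more information. The 7.5-year IceCube search assumes an Einasto halo, given final states and a power-law astrophysical flux~\cite{IC75}, while Ref.~\cite{MK} constrains annihilation into neutrino pairs in an NFW halo with the new galactic plane data. None of these studies determines how small the anisotropy can be when the profile and the spectrum are both left free.

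Here we solve this problem. Our main result is the sharp bound in Eq.~(\ref{eq:floor}). We then show that it survives Earth absorption and angular smearing, and that the test built on it is almost optimal. Several ingredients are borrowed. The proportionality between flux and gravitational dipoles is familiar from galaxy surveys~\cite{Yahil}, and enclosed masses have been used to estimate DM signals from dwarf galaxies~\cite{Evans16}. Harmonic analysis in right ascension is standard for cosmic rays~\cite{Linsley} and has been applied to specific DM halos~\cite{Evans02,multipole}. Decomposing an unknown distribution into elementary ones is a technique of halo-independent direct detection~\cite{Ferrer}. To our knowledge, the bound, its extension to a realistic detector and the optimality statement are new. All the calculations are analytical.

\section{Minimal anisotropy of the Dark Matter neutrino flux}
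\label{sec:floor}

Let $\rho(r)$ be the galactic DM density, $M(r)$ the enclosed DM mass, and $R=8.5$~kpc the distance of the Sun from the galactic centre.\footnote{This is the value of Ref.~\cite{Chianese16}. A smaller $R$ strengthens the bound in Eq.~(\ref{eq:floor}).} We call a halo \emph{admissible} if it is spherical, $\rho$ does not increase with $r$, and
\begin{equation}
v^2\equiv\frac{GM(R)}{R}\geq(125~{\rm km/s})^2\,,\qquad
\frac{GM(r)}{r}\leq V^2\equiv(230~{\rm km/s})^2\quad\text{for } r\geq R\,.
\label{eq:class}
\end{equation}
The measured circular velocity, baryons included, is 229~km/s at the Sun and declines outwards~\cite{Eilers}. The first condition therefore asks DM to supply at least 30\% of the local radial force, and the second forbids DM alone to exceed the measured local velocity. The inner slope, the core size and the outer truncation are arbitrary. The NFW and isothermal halos of Refs.~\cite{Chianese16,Chianese19} are admissible, with $v=157$ and 129~km/s and maximal velocities of about 200~km/s.

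For a detector with uniform sky coverage, the DM events from direction $\mathbf n$ are distributed as
\begin{equation}
p(\mathbf n)\propto D(\mathbf n)+X\,,\qquad D(\mathbf n)=\int_0^\infty\rho^k[r(s,\mathbf n)]\,{\rm d}s\,,
\end{equation}
with $k=1$ for decay and $k=2$ for annihilation. As in Ref.~\cite{Chianese19}, the extragalactic term is isotropic. It is $X=\varrho\,\beta_z$ for decay and $X=\varrho^2\Delta_0^2\,\beta_z$ for annihilation, where $\varrho=\Omega_{\rm DM}\rho_c$. We write $\mu=\cos\theta$, with $\theta$ the angle from the galactic centre, and denote full-sky averages by $\langle\cdot\rangle$. The mean of $\mu$ over DM events is
\begin{equation}
\bar\mu=\frac{D_1}{D_0+X}\,,\qquad D_0=\langle D\rangle\,,\qquad D_1=\langle\mu D\rangle\,,
\label{eq:mubar}
\end{equation}
and the dipole amplitude is $3\bar\mu$. We treat $D_1$, $D_0$ and $X$ in turn.

Since ${\rm d}s\,{\rm d}\Omega={\rm d}^3s/s^2$, the dipole of the decay signal is
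\begin{equation}
\langle\mathbf n D\rangle=\frac1{4\pi}\int\rho\,\frac{\mathbf n}{s^2}\,{\rm d}^3s=\frac{\mathbf g_{\rm DM}}{4\pi G}\,,
\label{eq:gauss}
\end{equation}
where $\mathbf g_{\rm DM}$ is the acceleration of the Sun due to DM. This holds for any mass distribution. For a spherical halo, Newton's shell theorem applied to $\rho^k$ gives
\begin{equation}
D_1=\frac R3\,j_{\rm in}\,,\qquad j_{\rm in}\geq\rho_{\rm in}^k\,,\qquad \rho_{\rm in}=\frac{3v^2}{4\pi GR^2}\,.
\label{eq:D1}
\end{equation}
Here $j_{\rm in}$ and $\rho_{\rm in}$ are the volume averages of $\rho^k$ and $\rho$ over $r<R$. The inequality is an identity for $k=1$ and is the Cauchy-Schwarz inequality for $k=2$.

For the monopole, we average $1/s^2$ over a shell of radius $r=yR$ and obtain
\begin{equation}
D_0=R\int_0^\infty\rho^k\,\kappa(y)\,y^2\,{\rm d}y\,,\qquad \kappa(y)=\frac1{2y}\ln\left|\frac{1+y}{1-y}\right|\,.
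\label{eq:D0}
\end{equation}
For $y<1$ the kernel $\kappa=\sum_{n\geq0}y^{2n}/(2n+1)$ increases, and $\int_0^1\kappa y^2{\rm d}y=1/2$. Since $\rho^k$ does not increase, Chebyshev's integral inequality with weight $y^2$ gives
\begin{equation}
\int_0^1\rho^k\kappa\,y^2\,{\rm d}y\leq\frac{j_{\rm in}}2\,.
\label{eq:inner}
\end{equation}
For $y>1$ the kernel $\kappa=\sum_{n\geq0}y^{-2n-2}/(2n+1)$ decreases. Define $\mathcal M(y)=M(yR)/M(R)$ and $q=V/v\geq1$. Monotonicity of $\rho$ implies $\mathcal M\leq y^3$, and Eq.~(\ref{eq:class}) implies $\mathcal M\leq q^2y$. Hence $\mathcal M\leq\mathcal M_*\equiv\min(y^3,q^2y)$, and an integration by parts yields
\begin{equation}
\int_1^\infty\kappa\,{\rm d}(\mathcal M-\mathcal M_*)=\int_1^\infty(\mathcal M-\mathcal M_*)\,|\kappa'|\,{\rm d}y\leq0\,.
\label{eq:outer}
\end{equation}
The boundary terms vanish because $\mathcal M-\mathcal M_*$ is $\mathcal O(y-1)$ near $y=1$ and $\mathcal O(y)$ at infinity. In this region $\rho\leq\rho_{\rm in}$, so that $\rho^ky^2{\rm d}y\leq\rho_{\rm in}^k\,{\rm d}\mathcal M/3$. Adding the two regions, we find $D_0\leq j_{\rm in}R\,\Psi(q)$, where
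\begin{equation}
\Psi(q)=\int_0^q\kappa\,y^2{\rm d}y+\frac{q^2}3\int_q^\infty\kappa\,{\rm d}y
=\frac{4q}3-\sum_{n\geq1}\left[\frac1{4n^2-1}-\frac1{3(2n+1)^2}\right]q^{1-2n}
\label{eq:psi}
\end{equation}
is an increasing function of $q$.

The spectrum $F(E)$ of the emitted neutrinos enters only through $\beta_z$. Let $\epsilon(E)$ be the sky-averaged exposure of the event selection. We assume that it vanishes below 60~TeV and does not decrease between 60 and 160~TeV. As in Ref.~\cite{Chianese19}, $F$ vanishes above 160~TeV, and it is otherwise arbitrary. Using the energy at emission as integration variable, we have
\begin{equation}
\beta_z=\int_0^\infty\frac{{\rm d}z}{(1+z)H(z)}\,
\frac{\int\epsilon\!\left(\frac E{1+z}\right)F(E)\,{\rm d}E}{\int\epsilon(E)F(E)\,{\rm d}E}
\leq\int_0^{5/3}\frac{{\rm d}z}{(1+z)H(z)}=\frac{0.683}{H_0}\,,
\label{eq:beta}
\end{equation}
because the ratio is at most one and vanishes for $1+z>160/60$. The right-hand side is a look-back time, and it improves on the bound $1.07/H_0$ of Ref.~\cite{Chianese19}. We use $H_0=67.4~{\rm km\,s^{-1}Mpc^{-1}}$, $\Omega_m=0.315$ and $\varrho=1.264\times10^{-6}~{\rm GeV\,cm^{-3}}$~\cite{Planck}. Then $X\leq X_{\max}$, where $X_{\max}=3.84~{\rm GeV\,cm^{-3}\,kpc}$ for decay and $X_{\max}=4.86\,(\Delta_0^2/10^6)~{\rm GeV^2\,cm^{-6}\,kpc}$ for annihilation.

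Inserting the three results in Eq.~(\ref{eq:mubar}), we obtain
\begin{equation}
\boxed{\;\bar\mu\geq\frac13\left[\Psi\!\left(\frac Vv\right)+\frac{X_{\max}}{\rho_{\rm in}^kR}\right]^{-1}\;}
\label{eq:floor}
\end{equation}
The right-hand side increases with $v$. At $v=125$~km/s we have $q=1.84$, $\Psi=2.283$ and $\rho_{\rm in}=0.456~{\rm GeV\,cm^{-3}}$. Therefore, for every admissible halo and every spectrum,
\begin{equation}
\bar\mu\geq0.101\quad\text{(decay)}\,,\qquad \bar\mu\geq0.066\quad\text{(annihilation, }\Delta_0^2\leq10^6)\,.
\label{eq:numbers}
\end{equation}
For decay the bound cannot be improved. Eqs.~(\ref{eq:inner}) and~(\ref{eq:outer}) are equalities for the admissible halo
\begin{equation}
\rho_*=\rho_{\rm in}\quad(r<qR)\,,\qquad\rho_*=\frac{V^2}{4\pi Gr^2}\quad(r>qR)\,,
\label{eq:extremal}
\end{equation}
and Eq.~(\ref{eq:beta}) is an equality for a line at 160~TeV and a flat exposure.

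The decay bound changes little when either of the main assumptions is relaxed. If the selection has no upper energy cut and $\epsilon$ never decreases, Eq.~(\ref{eq:beta}) holds for any DM mass with the age of the Universe, $0.951/H_0$, on its right-hand side. This gives $\bar\mu\geq0.090$. Alternatively, spherical symmetry and monotonicity can be replaced by the envelope $\rho\leq V^2/(4\pi Gr^2)$, with $v^2/R$ now the radial component of $\mathbf g_{\rm DM}$. Eq.~(\ref{eq:gauss}) still fixes $D_1$, and $\int_0^\infty\kappa\,{\rm d}y=\pi^2/4$ replaces $\Psi$ by $\pi^2q^2/12$. This gives $\bar\mu\geq0.088$ for a halo of any shape below the envelope.

\section{Angular analysis for an arbitrary admissible halo}
\label{sec:test}

At the South Pole, the acceptance and the atmospheric background depend on the declination $\delta$ but not on the right ascension $\alpha$. We therefore use the variable
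\begin{equation}
x=\cos\delta\,\cos(\alpha-266.4^\circ)\,,\qquad\mu=c_0\,x-s_0\,u\,,\qquad u=\sin\delta\,,
\end{equation}
where $c_0=0.875$ and $-s_0=-0.484$ are the cosine and the sine of the declination of the galactic centre. Atmospheric and isotropic events have zero mean $x$, whatever their spectra and zenith distributions. We assume that the emission of the galactic plane, which is brightest towards the inner Galaxy~\cite{plane}, has a non-negative mean $x$. It can then only weaken an exclusion.

We make two assumptions on the detector. First, at each energy the acceptance is constant over the southern sky, does not increase with $u$ in the northern sky, and has a northern average of at least half its southern value. This describes a direction-independent effective volume, as HESE approximately has~\cite{IC75}, screened by the Earth, whose optical depth at 100~TeV is about 0.4 at $\delta=30^\circ$. Second, the reconstruction error is azimuthally symmetric about the true direction, with a mean cosine that is independent of $\alpha$ and at least $\zeta$. We take $\zeta=0.9$, which corresponds to a median error of about $21^\circ$. We now show that, if DM produces a fraction $f$ of the expected events, the expectation of the reconstructed $x$ obeys
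\begin{equation}
{\rm E}[x]\geq x_*\equiv f\,\zeta\,c_0\,\frac{\bar\mu}{1+\bar\mu/\sqrt3}\,.
\label{eq:xstar}
\end{equation}

Let $A(u)$ be the acceptance averaged over $F(E)$ and normalized to $\langle A\rangle=1$. It equals a constant $A_0\leq4/3$ minus a positive superposition of steps $\Theta(u-t)$ with $0\leq t<1$. If $\langle\cdot\rangle_t$ is the average over the cap $u>t$, any function $g$ on the sky satisfies
\begin{equation}
\langle Ag\rangle=\langle g\rangle+\int\left(\langle g\rangle-\langle g\rangle_t\right){\rm d}W(t)\,,
\label{eq:caps}
\end{equation}
where $W$ is a positive measure of total weight $A_0-1\leq1/3$. The key inequalities are
\begin{equation}
\langle xD\rangle_t\leq\langle xD\rangle=c_0D_1\,,\qquad\langle D\rangle_t\geq D_0-\sqrt3\,D_1\,.
\label{eq:two}
\end{equation}
Both are linear in $\rho^k$, and a non-increasing $\rho^k$ is a positive superposition of uniform balls. It is thus enough to prove them for a ball of unit density and radius $a$. In units $R=1$,
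\begin{equation}
D=\begin{cases}2\,e_a(\mu)\,\Theta\big(\mu-\sqrt{1-a^2}\big)&a\leq1\,,\\[2pt] \mu+e_a(\mu)&a>1\,,\end{cases}
\qquad e_a(\mu)=\sqrt{a^2-1+\mu^2}\,.
\label{eq:ball}
\end{equation}
In both cases $D$ is a non-decreasing function of $\mu$.

For $a\leq1$, $D$ is a positive superposition of steps $\Theta(\mu-\mu_0)$ with $\mu_0\geq0$. The average of $x\,\Theta(\mu-\mu_0)$ over $\alpha$ is
\begin{equation}
\frac1{\pi c_0}\sqrt{c_0^2(1-\mu_0^2)-(u+s_0\mu_0)^2}
\end{equation}
where the radicand is positive, and zero elsewhere. This function of $u$ is supported in $[-1,1]$, is symmetric about $-s_0\mu_0\leq0$ and falls away from that point. Its mean over $[t,1]$ is then at most its mean over $[0,1]$, which is at most its mean over $[-1,1]$. This proves the first inequality. The second follows from $D\geq0$, since Eqs.~(\ref{eq:D1}) and~(\ref{eq:inner}) give $D_0\leq3D_1/2$.

For $a>1$, the average of $x\mu$ over $\alpha$ is $c_0(1-u^2)/2$, so that $\langle x\mu\rangle_t\leq\langle x\mu\rangle$. Moreover, $\langle xe_a\rangle=0$ by parity. We also have $\langle xe_a\rangle_t\leq0$, because $e_a$ grows with $|\mu|$ and $|c_0x-s_0u|\leq|{-c_0x}-s_0u|$ for $x,u\geq0$. This proves the first inequality. For the second, note that $D$ is convex in $\mu$ and that the average of $\mu$ over $\alpha$ is $-s_0u\geq-s_0$. Jensen's inequality gives $\langle D\rangle_t\geq e_a(s_0)-s_0$ and $D_0\leq e_a(1/\sqrt3)$. Since $e_a'\leq1$ and $s_0<1/\sqrt3$, we get $D_0-\langle D\rangle_t\leq1/\sqrt3$. This equals $\sqrt3D_1$, because $D_1=1/3$.

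Eqs.~(\ref{eq:caps}) and~(\ref{eq:two}) imply $\langle AxD\rangle\geq c_0D_1$ and $\langle AD\rangle\leq D_0+D_1/\sqrt3$. The mean of the true $x$ over DM events is therefore
\begin{equation}
\frac{\langle AxD\rangle}{\langle AD\rangle+X}\geq\frac{c_0\,\bar\mu}{1+\bar\mu/\sqrt3}\,.
\end{equation}
Finally, smearing multiplies the expected direction vector of an event by the mean cosine of its error. Every declination contributes a non-negative amount to $\langle AxD\rangle$, because $D$ does not decrease with $x$. Smearing thus preserves at least a fraction $\zeta$ of the mean, and Eq.~(\ref{eq:xstar}) follows.

A bound on the mean is enough to obtain a rigorous $p$-value at any sample size, through a product statistic of the type studied in Ref.~\cite{betting}. For $N$ independent events and a fixed $0<\lambda<1$, the positive variable $T=\prod_i(1-\lambda x_i)$ has expectation at most $(1-\lambda x_*)^N$. Markov's inequality gives
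\begin{equation}
p\equiv P(T\geq T_{\rm obs})\leq\frac{(1-\lambda x_*)^N}{T_{\rm obs}}\,.
\label{eq:pvalue}
\end{equation}
No sampling of background configurations or angular errors is needed. We set $\lambda=0.6$. For $N=37$ this approximately minimizes $[\ln20-N\langle\ln(1-\lambda x)\rangle]/(N\lambda)$, the 95\% limit on $x_*$ expected from an isotropic sky.

\begin{table}[t!]
\centering\footnotesize
\begin{tabular}{|l|r|r|r||l|r|r|r||l|r|r|r|}
\hline
ID&$\delta$&$\alpha$&$x$&ID&$\delta$&$\alpha$&$x$&ID&$\delta$&$\alpha$&$x$\\\hline\hline
2&$-28.0$&282.6&$0.848$&41&$3.3$&66.1&$-0.936$&62&$13.3$&187.9&$0.194$\\
3&$-31.2$&127.9&$-0.641$&42$^*$&$-25.3$&42.5&$-0.651$&63&$6.5$&160.0&$-0.281$\\
5&$-0.4$&110.6&$-0.912$&44&$0.0$&336.7&$0.337$&64$^*$&$-27.3$&144.5&$-0.470$\\
9&$33.6$&151.3&$-0.353$&46&$-22.4$&150.5&$-0.404$&66$^*$&$38.3$&128.7&$-0.580$\\
10&$-29.4$&5.0&$-0.130$&47&$67.4$&209.4&$0.209$&70$^*$&$-33.5$&93.9&$-0.827$\\
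11&$-8.9$&155.3&$-0.356$&48&$-33.2$&213.1&$0.500$&71&$-20.8$&80.7&$-0.930$\\
12&$-52.8$&296.1&$0.525$&51&$54.0$&88.6&$-0.587$&74$^*$&$-0.9$&341.0&$0.266$\\
19&$-59.7$&76.9&$-0.498$&52&$-54.0$&252.8&$0.571$&76&$-0.4$&240.2&$0.897$\\
23&$-13.2$&208.7&$0.520$&56$^*$&$-50.1$&280.5&$0.622$&79$^*$&$-11.1$&24.6&$-0.464$\\
27&$-12.6$&121.7&$-0.796$&57$^*$&$-42.2$&123.0&$-0.595$&80$^*$&$-3.6$&146.6&$-0.496$\\
30&$-82.7$&103.2&$-0.122$&59$^*$&$-3.9$&63.3&$-0.918$&81$^*$&$-79.4$&45.0&$-0.138$\\
39&$-17.9$&106.2&$-0.895$&60$^*$&$-37.9$&32.7&$-0.467$&82&$9.4$&240.9&$0.890$\\
40&$-48.5$&143.9&$-0.356$&&&&&&&&\\\hline
\end{tabular}
\caption{{\bf The 6-year HESE events between 60 and 160~TeV}~\cite{HESE}, with angles in degrees. The unstarred coordinates were checked against the listings in Ref.~\cite{lists}. The starred ones, and the energy selection of events 42 and 56--82, are quoted from memory of the IceCube tables and could not be checked against them.}
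\label{tab:events}
\end{table}

We apply the test to the energy window and the hypothesis of Ref.~\cite{Chianese19}, where 24 events out of 36 are attributed to DM, so that $f=2/3$. The events are listed in Tab.~\ref{tab:events}.\footnote{We count one more event than Ref.~\cite{Chianese19}, presumably event 27, which has 60.2~TeV. Without it, the bound and the Gaussian $p$-value in the first row of Tab.~\ref{tab:results} become 0.061 and 0.007.} They give
\begin{equation}
N=37\,,\qquad\sum_ix_i=-7.42\,,\qquad\sum_ix_i^2=13.32\,,\qquad\ln T_{\rm obs}=2.09\,,
\end{equation}
and hence a sample mean $-0.201\pm0.094$. The results are in Tab.~\ref{tab:results}. Besides the bound~(\ref{eq:pvalue}), we report the approximate $p$-value obtained by treating the sample mean as Gaussian. We also report its ratio ${\rm CL}_s$~\cite{Read} to the same $p$-value for $x_*=0$. For comparison we include the two halos of Ref.~\cite{Chianese16}, evaluated with Eqs.~(\ref{eq:D1}) and~(\ref{eq:D0}) and $X=X_{\max}$.\footnote{The parameters $(\rho_h,r_c)$ are $(0.33~{\rm GeV\,cm^{-3}},20~{\rm kpc})$ for NFW and $(1.39~{\rm GeV\,cm^{-3}},4.38~{\rm kpc})$ for the isothermal halo. Let $\eta=R/r_c$ and $I(s)=2\eta\ln(s/\eta)/(s^2-\eta^2)$. For NFW, $D_0/(\rho_h^kr_c)$ equals $I(1)/(2\eta)$ if $k=1$ and $[\int_0^1I\,{\rm d}s-I(1)+I'(1)/2-I''(1)/6]/(2\eta)$ if $k=2$. For the isothermal halo it equals $\pi\arctan\eta/(2\eta)$ and $\pi/[4(1+\eta^2)]$.}

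\begin{table}[t!]
\centering\footnotesize
\begin{tabular}{|c|c||c|c|c|c||c||c|c|c|}
\hline
\multicolumn{2}{|c||}{\bf Scenario}&$D_0$&$D_1$&$\bar\mu$&$x_*$&$p$, Ref.~\cite{Chianese19}&$p$, bound&$p$, Gauss.&${\rm CL}_s$\\\hline\hline
\multirow{3}{*}{Decay}&Any halo&--&--&0.102&0.050&--&0.040&0.004&0.23\\
&NFW&6.89&2.04&0.190&0.090&0.07--0.60&0.016&0.001&0.06\\
&Isoth.&5.40&1.37&0.148&0.072&0.05--0.77&0.025&0.002&0.12\\\hline\hline
Annih.&Any halo&--&--&0.066&0.033&--&0.059&0.006&0.39\\
$\Delta_0^2=10^6$&NFW&3.72&2.63&0.307&0.137&0.05--0.42&0.006&0.0002&0.01\\
&Isoth.&1.39&0.773&0.124&0.061&0.19--0.91&0.032&0.003&0.17\\\hline
\end{tabular}
\caption{{\bf Minimal anisotropy and $p$-values for a DM origin of the low-energy excess.} ``Any halo'' is the worst case allowed by Eq.~(\ref{eq:floor}). $D_0$ and $D_1$ are in $({\rm GeV\,cm^{-3}})^k\,{\rm kpc}$. The earlier ranges cover both tests of Ref.~\cite{Chianese19}. The last two columns use the Gaussian approximation.}
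\label{tab:results}
\end{table}

All four scenarios left open in Ref.~\cite{Chianese19} now have $p<0.05$, and for decay this holds for every admissible halo. This should not be read as a firm exclusion, for two reasons. First, the observed mean lies $2.1\sigma$ below zero, so even a sky with no dipole has a Gaussian $p$-value of 0.017. Much of the significance comes from this fluctuation. With the ${\rm CL}_s$ criterion, which compensates for it, only annihilation in the NFW halo is newly excluded at 95\%. Second, the input is provisional and the analysis is not blind. The starred entries of Tab.~\ref{tab:events} matter, since the other 25 events alone have a mean of $-0.11\pm0.12$. In addition, IceCube has revised the directions of the showers~\cite{DirectFit}, some by tens of degrees. Neither reservation affects Eqs.~(\ref{eq:floor}), (\ref{eq:xstar}) and~(\ref{eq:pvalue}).

\section{Statistics required to test Dark Matter}

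We adopt the setting of Ref.~\cite{Chianese16} and ask for $p\leq10^{-3}$ in 68\% of the experiments when the true sky is isotropic. We take an ideal detector, with flat exposure and no smearing, and work in the weak-signal limit, $f\to0$ at fixed $Nf^2$. The sample means of $\mu$ and $x$ are then Gaussian with variance $1/(3N)$, and DM shifts them by $f\bar\mu$ and $fc_0\bar\mu$. The shift must reach $3.09+0.47$ standard deviations, so the two statistics need
\begin{equation}
N_\mu=\frac{12.7}{3f^2\bar\mu^2}\,,\qquad N_x=\frac{N_\mu}{c_0^2}\,.
\label{eq:N}
\end{equation}
As a check, extrapolating to $f=1$ gives $N_\mu\simeq120$, 190 and 280 for NFW decay, isothermal decay and isothermal annihilation. These match the Monte Carlo estimates $\mathcal O(100)$, $\mathcal O(200)$ and $\mathcal O(300)$ of Ref.~\cite{Chianese16}. By Eq.~(\ref{eq:floor}), decay in all admissible halos and with all spectra is tested at once with
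\begin{equation}
N_\mu\simeq410/f^2\,,\qquad N_x\simeq530/f^2\,.
\label{eq:Nall}
\end{equation}

No other use of the arrival directions can do appreciably better. A test valid for all halos must be valid for the extremal halo~(\ref{eq:extremal}) with $X=X_{\max}$. Its events have density $1+fh$ relative to isotropy, where $h=(D-D_0)/(D_0+X)$ is bounded. The log-likelihood ratio is asymptotically Gaussian, with variance $Nf^2\langle h^2\rangle$ and means $\pm Nf^2\langle h^2\rangle/2$ under the two hypotheses. By the Neyman-Pearson lemma, every test needs $Nf^2\langle h^2\rangle\geq12.7$.

The extremal halo is a superposition of balls with $a\geq q$. By Eq.~(\ref{eq:ball}), $D=\rho_{\rm in}R\,[\mu+e(\mu)]$, where $e$ is a weighted average of the even functions $e_a$. As a function of $\mu^2$, $e$ has slope at most $1/(2\sqrt{q^2-1})$. The variance of $\mu^2$ is $4/45$, so the variance of $e$ is at most $1/[45(q^2-1)]$. The odd and even parts are orthogonal, and hence
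\begin{equation}
\langle h^2\rangle\leq3\bar\mu^2\left[1+\frac1{15(q^2-1)}\right]=3\bar\mu^2\,(1+0.028)\,.
\end{equation}
Thus $N_\mu$ exceeds the minimum by less than 3\%.

If the declination distribution of the background is unknown, the test must also be valid for the background that exactly cancels the declination dependence of the signal. In that case the average over $\alpha$ is subtracted from $h$. This projection preserves parity, turns $\mu$ into $c_0x$, and cannot increase the variance of $e$. We get $\langle h^2\rangle\leq3\bar\mu^2(c_0^2+0.028)$, so that $N_x$ exceeds the minimum by less than 4\%.

\section{Conclusions}

We have shown that the anisotropy of neutrinos from decaying DM cannot be removed by adjusting the halo profile or the decay channel. Two dynamical conditions force the dipole amplitude between 60 and 160~TeV above 30\% for every spherical non-increasing halo, and the bound~(\ref{eq:floor}) is attained. For annihilation with $\Delta_0^2\leq10^6$ the amplitude exceeds 19\%. These bounds give a test with rigorous $p$-values that is independent of the atmospheric background and needs only general properties of the detector. They also replace the profile-dependent estimate of $\mathcal O(300)$ events with Eq.~(\ref{eq:Nall}), which covers decay in all admissible halos and is asymptotically optimal to within 4\%.

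On the 6-year HESE events, and subject to the reservations of Sec.~\ref{sec:test}, the test disfavours the scenarios that the earlier analysis left open (see Tab.~\ref{tab:results}). It does not supersede the lifetime and cross-section limits obtained for specific models. A decisive halo-independent verdict requires a larger sample, for which only the arrival directions and Eq.~(\ref{eq:pvalue}) are needed.

\end{document}
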